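\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sU}{\mathsf U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bl}{\boldsymbol\lambda}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{subsection}

\begin{document}
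\title[Entropy Formulae of Arbitrary Weight and Level]{Entropy Formulae for Automorphic Green's Functions of Arbitrary Weight and Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou expressed the weight-4 automorphic Green's functions of levels $1,2,3,4$ through logarithmic couplings of two algebraic curves. We obtain such formulae for every even weight $2m+2\geq4$ and every level. A Hecke combination of Green's functions is a rational multiple of the average of $\log|F|$ over $E_z^m\times E_w^m$, for some rational function $F$ with algebraic coefficients, if and only if the combination annihilates the cusp forms of that weight and level. Fewer than $m$ copies of the two elliptic curves never suffice. The functions $F$ come from determinants on powers of K3 surfaces. \textit{Subject Classification (AMS 2020)}: 11F03 (Primary), 11F27, 14J28 (Secondary)
\end{abstract}
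\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of results}
Let $m$ and $N$ be positive integers. For $z,w$ in the upper half-plane $\HH$ and a real matrix $x=\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$ of positive determinant, put
\[
y=\I z,\qquad y'=\I w,\qquad \xi_x=1+\frac{|z-xw|^2}{2\I z\I(xw)}.
\]
Let $\mathscr M_N$ be the set of integer matrices with $N\mid x_3$ and $(x_1,N)=1$. Following Gross and Zagier \cite[Chap.~V, \S4]{GZ}, one attaches to a finitely supported sequence $\bl=(\lambda_n)_{n\geq1}$ of rational numbers the function
\begin{equation}
G^N_{m+1,\bl}(z,w):=-\sum_{n\geq1}\lambda_nn^m\sum_{x\in\mathscr M_N,\ \det x=n}Q_m(\xi_x),
\end{equation}
where $Q_m$ is the Legendre function of the second kind. The sequence $(1,0,0,\dots)$ gives the automorphic Green's function $G_{m+1}^{\HH/\overline\varGamma_0(N)}$ of weight $2m+2$. We call $\bl$ a \emph{relation} if $\sum\lambda_nT_n$ annihilates the space $\mathscr S_{2m+2}(\varGamma_0(N))$ of cusp forms.

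For $m=1$, that space is zero exactly when $N\leq4$. In these four cases, Zhou's ``entropy formulae'' \cite[Theorem 1.1.2]{ZhouII} express the Green's function through double integrals of a logarithm over cycles on two algebraic curves, one attached to $z$ and one to $w$. His motivation was the Gross--Zagier algebraicity conjecture, which has since been proved with theta lifts by Li \cite{Li} and Bruinier--Li--Yang \cite{BLY}. On the geometric side, Mellit \cite{Mellit} and Sreekantan \cite{Sreekantan} have related Green's functions to regulators of higher Chow cycles, and Doran--Kerr \cite{DK} have treated several genus-zero modular curves in weight 4 in this way. Brown and Fonseca \cite{BF} identify Green's functions of all weights with single-valued periods. There, as in the Eichler integrals of \cite{ZhouI}, one integrates along the modular curve. An entropy formula integrates only over the curves lying above $z$ and $w$, and we know of none in the literature beyond Zhou's four cases.

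Put $J(z)=27j(z)/(j(z)-1728)$. The curve $E_z=\CC/(\ZZ+z\ZZ)$ has the model $Y^2=4X^3-J(z)(X+1)$, and its Haar measure defines the expectation
\begin{equation}
\EE_z^Xf(X):=\int_\CC\frac{f(X)\,d^2X}{|4X^3-J(z)(X+1)|}\bigg/\int_\CC\frac{d^2X}{|4X^3-J(z)(X+1)|}.
\end{equation}
Let $F\neq0$ be a rational function of $X_1,\dots,X_m,X_1',\dots,X_m'$ whose coefficients are modular functions of $(z,w)$. Its \emph{entropy} is
\begin{equation}
\mathscr H(F)(z,w):=\EE_z^{X_1}\cdots\EE_z^{X_m}\,\EE_w^{X_1'}\cdots\EE_w^{X_m'}\log|F|.
\end{equation}
Its \emph{logarithmic periods} are the integrals of $\log F\,du_1\cdots du_m\,du_1'\cdots du_m'$ over twisted cycles in $E_z^m\times E_w^m$ with complex coefficients (see \S\ref{subsec:log}). Here $u_i,u_i'$ are the flat coordinates.

\begin{theorem}[Entropy Formulae of Arbitrary Weight and Level]\label{thm:main}
Let $m,N\geq1$, and let $\bl$ be a relation for $\mathscr S_{2m+2}(\varGamma_0(N))$.

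\emph{(a)} There are a positive integer $\kappa$ and a non-zero function
\[
F\in\Qb\big(j(z),j(Nz),j(w),j(Nw)\big)(X_1,\dots,X_m,X_1',\dots,X_m')
\]
such that
\begin{equation}
G^N_{m+1,\bl}(z,w)=\frac1\kappa\,\mathscr H(F)(z,w),\qquad\text{a.e. }z,w\in\HH.\label{eq:main}
\end{equation}

\emph{(b)} Near almost every point, the same $F$ has logarithmic periods $h_{ab}$ such that
\begin{equation}
G^N_{m+1,\bl}(z,w)=\R\bigg\{(yy')^m\Big(\frac{\partial}{\partial y}\frac1y\Big)^m\Big(\frac{\partial}{\partial y'}\frac1{y'}\Big)^m\sum_{a,b=0}^mz^aw^bh_{ab}(z,w)\bigg\}.\label{eq:cycle}
\end{equation}
\end{theorem}

For $m=1$, Eq.~\ref{eq:cycle} has the shape of Zhou's formula, while Eq.~\ref{eq:main} dispenses with both the derivatives and the choice of cycles. The theorem applies to the Green's function itself whenever there are no cusp forms, for instance in weights $6,8,10,14$ at level $1$. Neither its hypothesis nor its number of variables can be improved.

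\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\bl\neq0$. Suppose that $G^N_{m+1,\bl}$ is a real multiple of $\mathscr H(F)$, where $F$ involves the variables $X_1,\dots,X_n,X_1',\dots,X_n'$ and has modular coefficients of any level. Then $n\geq m$, and $\bl$ is a relation.
\end{theorem}

Our proof does not give $F$ in closed form in general, nor does it bound $\kappa$. In weight 4 and level 4, however, the result is explicit.

\begin{theorem}[Weight 4 and Level 4]\label{thm:level4}
Let $\alpha$ and $\alpha'$ be the values of the modular lambda function at $2z$ and $2w$. Let $X,X'\in\CC$ be independent random variables, with densities proportional to $|X(X-1)(X-\alpha)|^{-1}$ and $|X'(X'-1)(X'-\alpha')|^{-1}$. For $\alpha\neq\alpha'$, we have
\begin{equation}
G_2^{\HH/\overline\varGamma_0(4)}(z,w)=2\,\EE\log\left|\frac{\alpha-\alpha'}{(X-X')^2}\right|.\label{eq:level4}
\end{equation}
\end{theorem}

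\subsection{Notational conventions}\label{subsec:notation}
\begin{itemize}
\item A modular function of $(z,w)$ is a rational function on $X(N')\times X(N')$ for some $N'$, and ``a.e.'' means outside a proper algebraic subset of such a surface. The field of modular functions defined over $\Qb$ is $\mathscr K$. The sums $\kappa^{-1}\mathscr H(F)+C$, with $F\in\mathscr K(X_1,\dots,X_m')^\times$, $\kappa\in\ZZ_{>0}$ and $C\in\mathbb R$, form a $\QQ$-vector space $\mathscr E_m$. We have $\mathscr E_m\subset\mathscr E_{m+1}$.

\item $\mathscr A$ is the $\QQ$-span of the characteristic functions of cosets of congruence subgroups in $PGL_2^+(\QQ)$. For $A\in\mathscr A$ and $k\geq1$, put $G_{k+1}[A]=-2\sum_\gamma A(\gamma)Q_k(\xi_\gamma)$. In each variable, this function decays at the cusps and has eigenvalue $k(k+1)$ for $\Delta=4y^2\partial\bar\partial$. Along the \emph{Hecke curve} $z=\gamma w$, its singular part is $A(\gamma)P_k(\xi_\gamma)\log|z-\gamma w|^2$, where $P_k$ is the Legendre polynomial.

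\item $\mathscr S_l$ is the space of cusp forms of weight $l$ on all congruence subgroups. For $f\in\mathscr S_{2k+2}$, put $f|A=[PSL_2(\ZZ):\varGamma]^{-1}\sum_{\varGamma\gamma}A(\gamma)f|\gamma$, with $\varGamma$ sufficiently small.

\item In a quadratic space of signature $(*,2)$, for isotropic $Z$ with $(Z,\bar Z)<0$, put $\rho_v=-2|(v,Z)|^2/(Z,\bar Z)$. Let $V=M_2(\QQ)$, with quadratic form $c\det$ for some $c\in\QQ_{>0}$. We identify $(z,w)$ with $Z=\left(\begin{smallmatrix}z&-zw\\1&-w\end{smallmatrix}\right)$. Then $(x,Z)=c\,[x;z,w]$, where $[x;z,w]=x_3zw+x_4z-x_1w-x_2$. If $\det x>0$, then $\rho_x=c\det x\cdot(\xi_x-1)$, and $[x]$ denotes the characteristic function of the class of $x$ in $PGL_2^+(\QQ)$.

\item A function has \emph{depth} $k$ if it is a polynomial of degree at most $k$ in each of $1/y$ and $1/y'$, with holomorphic coefficients. To \emph{polarize} a real-analytic identity is to treat the conjugate variables as independent.

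\item $D_\Lambda=\Lambda^\vee/\Lambda$ is the discriminant form of an even lattice $\Lambda$. A modular form \emph{of type} $D$ transforms by the Weil representation of $D$. \emph{Serre duality} \cite[Theorem 3.1]{Bo99} is the following statement: a principal part belongs to a weakly holomorphic form of weight $2-l$ and type $D(-1)$ if and only if it pairs to zero with all cusp forms of weight $l$ and type $D$.
\end{itemize}

\subsection{Plan of the proof}
In \S\ref{sec:K3}, we construct for each $m$ a single entropy on a moduli space of K3 surfaces, of dimension at least 16, and we describe its singularities. Restricting it along the many embeddings of $\HH^2$ in the period domain gives elements of $\mathscr E_m$. In \S\ref{sec:Green}, we show that these are sums of Green's functions of weights at most $2m+2$. Their top terms are governed by an explicit weakly holomorphic form, whose pole is large enough for these terms to produce all relations. The lower terms are removed by induction.

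The closest precedent for this construction is Pioline's formula \cite{Pioline} for the genus-2 Kawazumi--Zhang invariant as a theta lift of the weak Jacobi form of weight $-2$ and index $1$; powers of that form reappear below. Restricting from a larger orthogonal group, and testing modularity by Serre duality, are ideas of Borcherds \cite{Bo98,Bo99}.

\section{Entropies on powers of K3 surfaces}\label{sec:K3}
\setcounter{equation}{0}\setcounter{theorem}{0}
Fix $m\geq1$, and put $t=m-2$ and $\nu_0=(m+2)/4$. We consider K3 surfaces $S$ with a primitive lattice $\mathsf N\subset\operatorname{Pic}S$ and a nef class $L\in\mathsf N$, as in the table below. Here $\sU$ is the hyperbolic plane. The lattice $\sT=\mathsf N^\perp$ carries the form $\sQ(v)=-v\cdot v/2$, of signature $(r+2,2)$.
\[
\begin{array}{c|c|c|c|c}
m&\mathsf N&L&\sT&r\\\hline
1&\sU\oplus\langle-2\rangle^2&\text{elliptic fibre class in }\sU&\sU^2\oplus E_7^2&14\\
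2&\sU&\text{elliptic fibre class}&\sU^2\oplus E_8^2&16\\
\geq3&\langle2t\rangle&\text{generator}&\sU^2\oplus E_8^2\oplus\langle2t\rangle&17
\end{array}
\]
Let $\mathcal D$ be the period domain of $\sT$. Put $\varGamma_\sT=\ker(O(\sT)\to O(D_\sT))$ and $\mathcal M=\varGamma_\sT\backslash\mathcal D$. By the moduli theory of K3 surfaces \cite{Dolgachev,Huybrechts}, the orbifold $\mathcal M$ is covered by \'etale \emph{charts}: smooth varieties over $\Qb$ that carry smooth proper families of such surfaces (as algebraic spaces). We write $Z\in\sT\otimes\CC$ for the class of a holomorphic 2-form, and $\Omega$ for the product form on $S^m$.

We have $h^1(L)=0$, and $h^0(L)=m$ when $m\geq2$. In that case, let $\sigma_1,\dots,\sigma_m$ be a basis of $H^0(L)$. Let $R\in|eL|$ be the sum of all rational curves in $|L|$ on the generic surface. It is finite, and it is non-empty by \cite{MM}. With $\sigma_R$ an equation for $R$, define on $S^m$ the symmetric function
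\begin{equation}
F(\mathsf p_1,\dots,\mathsf p_m)=\frac{\det\big(\sigma_i(\mathsf p_j)\big)^{2e}}{\sigma_R(\mathsf p_1)^2\cdots\sigma_R(\mathsf p_m)^2}.
\end{equation}
When $m=1$, put $F=\sigma_1/\sigma_2$, where $\sigma_1,\sigma_2\in H^0(L)$ cut out the two reducible fibres of the generic surface.

We extend these curves over a chart by taking closures. Limits of rational curves are unions of rational curves, and K3 surfaces are not uniruled, so the closures contain no fibre of the family. Thus $F$ is defined locally on the chart up to a unit, and it is a non-zero rational function on every fibre. By the Weierstrass preparation theorem, its entropy
\begin{equation}
M=\int_{S^m}\log|F|\,\Omega\wedge\bar\Omega\bigg/\int_{S^m}\Omega\wedge\bar\Omega
\end{equation}
is continuous. By the Torelli theorem, the functions $F$ on two overlapping charts differ by a rational function on the overlap. This is a unit, since both entropies are continuous. The lines $\CC F$ therefore form a $\QQ$-line bundle $\mathcal N$ on $\mathcal M$, with a continuous metric $\log\|F\|=M$.

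The \emph{type} of $v\in\sT^\vee$ is the pair $(\nu,\mu)=(\sQ(v),v+\sT)$. Define a finite set $\Sigma$ of types with $\nu>0$ as follows. For $m\leq2$, we require $\nu\leq\nu_0$. For $m\geq3$, where $D_\sT=\ZZ/2t\ZZ$, we require $\nu\leq1+l^2/4t$ for every integer $l\equiv\mu\pmod{2t}$.

\begin{theorem}[Singularities of the K3 Entropy]\label{thm:K3}
There are polynomials $p_{\nu,\mu}=p_{\nu,-\mu}\in\QQ[\rho]$ of degree at most $m$, with no constant term, such that near each point $Z_0$ of a chart
\begin{equation}
M=\sum_{0\neq v\in\sT^\vee\cap Z_0^\perp}p_{\sQ(v),v}(\rho_v)\log|(v,Z)|^2+\R\frac{h(\bar Z^{\otimes m})}{(Z,\bar Z)^m},\label{eq:K3local}
\end{equation}
where $h$ is a linear form depending holomorphically on $Z$. These polynomials vanish for $(\nu,\mu)\notin\Sigma$, and at least one of them has degree exactly $m$.
\end{theorem}

We prove this in \S\ref{subsec:K3proof}, after some analysis in \S\ref{subsec:log}. In \S\ref{subsec:restrict}, we transfer it to products of elliptic curves.

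\subsection{Logarithmic integrals in families}\label{subsec:log}
Let $\mathcal Y\to B$ be a smooth proper algebraic family of projective manifolds $Y$ of even dimension $d$, over a smooth base. Let $\Omega$ be a relative holomorphic $d$-form, with class $\omega\in H^d(Y)$. Let $F$ be a rational function, whose divisor on $Y$ has support $D$. We study
\[
u=\int_Y\log|F|\,\Omega\wedge\bar\Omega.
\]
We allow a finite group $\mathfrak S$ to act on the fibres, preserving $F$ and $\Omega$. Let $\widetilde D$ be a smooth projective variety, possibly disconnected, that maps onto $D/\mathfrak S$. Let $B^\circ\subset B$ be a dense Zariski open set over which the pairs $(Y,D)$ have a simultaneous log resolution.

On $Y\smallsetminus D$, let $\mathcal K$ be the rational local system with local flat basis $e_0,e_1$ for which $e_1$ and $\mathbf s=e_0+\frac{\log F}{2\pi i}e_1$ are single-valued. Put $\mathcal V=H^d_c(Y\smallsetminus D,\mathcal K)^{\mathfrak S}$. The quotient $\mathcal K/\QQ e_1=\QQ$ gives a map $\mathcal V\to H^d(Y,\QQ)$, whose kernel we call $\mathcal V_0$. The skew form $\langle e_1,e_0\rangle=1$ and the cup product give a skew pairing on $\mathcal V$. The next lemma is an instance of single-valued integration in the sense of \cite{BD}.

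\begin{lemma}[Factorization into Periods]\label{lm:factor}
Over $B^\circ$, the form $\Omega\otimes\mathbf s$ defines a holomorphic section $\ba$ of $\mathcal V\otimes\mathcal O$ lifting $\omega$, and
\begin{equation}
u=\pi i\langle\ba,\bar\ba\rangle.\label{eq:factor}
\end{equation}
On $\mathcal V_0$, the pairing factors through a quotient $\mathcal G$ that is a subquotient of $H^{d-1}(\widetilde D)$.
\end{lemma}
\begin{proof}
Pass to a log resolution with boundary $D'$. The compactly supported cohomology of $\mathcal K$ is computed by $\Omega^\bullet(\log D')(-D')$, tensored with the bundle framed by $\mathbf s$ and $e_1$. The form $\Omega\otimes\mathbf s$ is a section of the top term, and this defines $\ba$ holomorphically over $B^\circ$.

The same cohomology is computed by smooth forms which, together with their differentials, decay in logarithmic frames like a positive power of a local equation of $D'$. (The Poincar\'e lemma at the boundary follows by radial integration.) This complex is stable under conjugation and products, so the pairing is given by integration. Since $\langle\mathbf s,\bar{\mathbf s}\rangle=\log|F|/(\pi i)$, we get Eq.~\ref{eq:factor}.

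The local system $\mathcal K$ is the Kummer extension of $\QQ$ by $\QQ(1)$. Hence $\mathcal V$ has a mixed Hodge structure, and the pairing is a morphism to $\QQ(1-d)$ \cite{Saito}. Now $\mathcal V_0$ is built from subquotients of $H_c^d(Y\smallsetminus D)(1)$, which has weights at most $d-2$, and of $H^{d-1}(D/\mathfrak S)$, which has weights at most $d-1$. So the pairing on $\mathcal V_0$ factors through $\mathcal G=\operatorname{Gr}^W_{d-1}\mathcal V_0$. Finally, $\operatorname{Gr}^W_{d-1}H^{d-1}(D/\mathfrak S)$ injects into $H^{d-1}(\widetilde D)$ \cite[8.2.5]{Deligne}.
\end{proof}

The \emph{logarithmic periods} of $F$ are, by definition, the values of flat complex linear forms on $\ba$. They include the ordinary periods of $\Omega$.

\begin{lemma}[Local Form]\label{lm:local}
Suppose that $H^{d-1}(\widetilde D)=0$ for a very general fibre. Near any point of $B$, let $s_i=0$ be the hypersurface components of $B\smallsetminus B^\circ$. Then
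\[
u=\sum_i\beta_i(\omega,\bar\omega)\log|s_i|^2+\R h(\bar\omega),
\]
where the $\beta_i$ are constant rational symmetric bilinear forms, and $h$ is a linear form depending holomorphically on the point of $B$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:factor}, $\mathcal V_0$ is isotropic. Work on a small polydisc, where $H^d(Y)$ is constant. At a base point, choose a rational section $\sigma$ of the map from $\mathcal V$ onto its image in $H^d(Y)$. Since $\ba-\sigma\omega$ lies in $\mathcal V_0$, Eq.~\ref{eq:factor} becomes
\[
u=\R h_0(\bar\omega),\qquad h_0=2\pi i\,\big\langle\ba-\tfrac12\sigma\omega,\ \sigma(\,\cdot\,)\big\rangle.
\]
For a loop $\gamma$ in the polydisc, $\gamma-1$ maps $\mathcal V$ into $\mathcal V_0$. By isotropy and the invariance of the pairing, $\langle(\gamma-1)\,\cdot\,,\cdot\,\rangle$ descends to a rational symmetric form $2\beta_\gamma$ on $\mathcal V/\mathcal V_0$, additive in $\gamma$. Continuation along $\gamma$ adds $4\pi i\beta_\gamma(\omega,\cdot)$ to $h_0$. Taking meridians for $\gamma$, we find that $h=h_0-2\sum\beta_i(\omega,\cdot)\log s_i$ is single-valued.

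Write $h(\bar\omega)=\sum h_\alpha\bar\omega_\alpha$, with linearly independent holomorphic functions $\omega_\alpha$. By Hartogs' theorem, it remains to extend the $h_\alpha$ across a general point of each hypersurface. Take coordinates $(s,s')$ in which the hypersurface is $s=0$. For fixed general $s'$, we have
\[
u=\beta(\omega,\bar\omega)\log|s|^2+\sum_{\max(a,b)\geq0}c_{ab}s^a\bar s^b.
\]
As in Barlet's work \cite{Barlet}, consider $I(\zeta)=\int u\,s^p|s|^{2\zeta}\chi(|s|)\,d^2s$, where $p\geq1$ is an integer and $\chi$ is a cut-off. A non-zero $c_{ab}$ with $a<0\leq b$ and $p=b-a$ gives $I$ a pole at $\zeta=-b-1\geq-p$.

On the other hand, $I$ is an integral over the total space above the disc. Resolve the divisors of $s$ and $F$ there. Then $I$ is a finite sum of values, on test functions, of products of the distributions $x^{n(\zeta+p)}\bar x^{n\zeta}$ in the local coordinates, possibly multiplied by $\log|x|$. Such a distribution has a pole only when both exponents are negative integers. So $I$ has no pole with $\R\zeta\geq-p$, and $c_{ab}=0$ for $a<0$.

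Thus the negative Laurent coefficients of the $h_\alpha$ satisfy $\sum_\alpha h_\alpha^{(a)}(s')\overline{\omega_\alpha(s,s')}=0$. Polarizing shows that they vanish.
\end{proof}

\begin{lemma}[Smooth and Nodal Contributions]\label{lm:node}
Consider a smooth family over a disc with coordinate $s$, a local holomorphic function $f$ on it, and a cut-off $\chi$. Put $I(s)=\int_Y\chi\log|f|^2\,\Omega\wedge\bar\Omega$.

\emph{(a)} Suppose that each component of $f=0$ is the image, under a proper generically finite map, of a manifold that is submersive over the disc. Then $I$ is $C^\infty$.

\emph{(b)} Suppose that $d=2n$, that $f=\sum_{i=1}^nx_iy_i-\varepsilon(s)$ with $\varepsilon(0)=0$, that $\Omega=\sum g_{\alpha\beta}(s)x^\alpha y^\beta dx\,dy$, and that $\chi=1$ near the origin. Then there is a constant $C_n\neq0$ for which $I-C_n|\Pi|^2\log|\varepsilon|^2$ is $C^\infty$, where
\[
\Pi=\sum_\alpha g_{\alpha\alpha}\frac{\alpha!\,\varepsilon^{|\alpha|+n}}{(|\alpha|+n)!}.
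\]
For $n=1$, the number $\pm2\pi i\Pi$ is the integral of $\Omega$ over a small disc bounded by the vanishing cycle.
\end{lemma}
\begin{proof}
(a) By the Poincar\'e--Lelong formula and elliptic regularity, every covector in the wave front set of $\log|f|$ pulls back to zero at a point of one of the given manifolds. No such covector comes from the disc, so the fibre integral is smooth \cite[\S8.2]{Hormander}.

(b) Regard $\varepsilon$ as an independent variable, and take the Fourier transform with kernel $e^{-i(\eta\varepsilon+\bar\eta\bar\varepsilon)}$. Away from $\eta=0$, it sends $\varepsilon^a\bar\varepsilon^b\log|\varepsilon|^2/(a!\,b!)$ to $\pi(i\eta)^{-a-1}(i\bar\eta)^{-b-1}$. The function $I$ is the convolution of $\log|\varepsilon|^2$ with the image of $\chi\Omega\wedge\bar\Omega$ under $\sum x_iy_i$. By stationary phase, the transform of this image has the asymptotic expansion
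\[
\mathrm{const}\cdot|\eta|^{-2n}\sum_{\alpha,\beta}g_{\alpha\alpha}\overline{g_{\beta\beta}}\,\alpha!\,\beta!\,(i\eta)^{-|\alpha|}(i\bar\eta)^{-|\beta|},
\]
smoothly in $s$. Comparing expansions proves the first claim. For the second, integrate over $x=\sqrt\varepsilon\zeta$, $y=\sqrt\varepsilon\bar\zeta$, $|\zeta|\leq1$.
\end{proof}

\subsection{Singularities of the K3 entropy}\label{subsec:K3proof}
For $m\geq2$, let $\mathcal C\subset S^{[m]}\times|L|$ parametrize pairs $(\zeta,C)$, where $\zeta$ is a subscheme of length $m$ of the curve $C$. It is cut out locally by $m$ equations. Its image in the symmetric product is the zero locus of $\det(\sigma_i(\mathsf p_j))$.

\begin{lemma}[Relative Hilbert Schemes]\label{lm:Hilb}
If $C$ is reduced and $C\smallsetminus\zeta$ is connected, then these $m$ equations have independent differentials at $(\zeta,C)$. For very general $S$, the variety $\mathcal C$ is smooth and has no cohomology in odd degrees.
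\end{lemma}
\begin{proof}
An equation of $C$ gives an exact sequence $0\to L^{-1}\to I_\zeta\to\mathcal F\to0$, where $\mathcal F$ is the ideal of $\zeta$ in $C$. Since $H^1(L)=0$, the cokernel of the differential is that of the first arrow in
\[
\Ext^1(I_\zeta,I_\zeta)\to H^1(I_\zeta\otimes L)\to\Ext^2(\mathcal F,I_\zeta)\to\Ext^2(I_\zeta,I_\zeta)\to0.
\]
By duality on $S$, its dimension is $\dim\Hom(I_\zeta,\mathcal F)-1=\dim\operatorname{End}\mathcal F-1$. An endomorphism of $\mathcal F$ is a scalar on each component of $C$, and is continuous on $C\smallsetminus\zeta$. So the cokernel vanishes.

For very general $S$, all members of $|L|$ are integral, so $\mathcal C$ is smooth. If $m=2$, the Abel map makes $\mathcal C$ a $\mathbb P^1$-bundle over $S$. If $m\geq3$, Kawai and Yoshioka computed its Hodge polynomial \cite[Theorem 5.158]{KY}, and it has only terms of even total degree.
\end{proof}

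\begin{proof}[Proof of Theorem \ref{thm:K3}]
\emph{Step 1: the local form.} Apply Lemma \ref{lm:local} to $Y=S^m$, with $\mathfrak S$ the symmetric group. For $m\geq2$, we take for $\widetilde D$ the disjoint union of $\mathcal C$ and copies of $\mathbb P^1\times S^{m-1}$. For $m=1$, we take four copies of $\mathbb P^1$. It remains to determine the forms $\beta_i$.

A non-zero real-analytic multiple of $\log|s|$ is never $C^\infty$. Hence $\beta_i(\omega,\bar\omega)$ is determined by $M$. It vanishes if $M$ becomes $C^\infty$ on general transverse discs after a finite base change.

\emph{Step 2: the singular locus.} Suppose that $Z$ is orthogonal to no vector with type in $\Sigma$. We claim that all members of $|L|$ are integral if $m\geq2$, and that the two marked fibres have exactly two components each if $m=1$.

For $m\geq3$, a non-integral member has a component $C$ with $0\leq l=L\cdot C\leq t$. Then $v=C-lL/2t$ is non-zero, lies in the class $\pm l$, and has $\sQ(v)=l^2/4t-C^2/2\leq1+l^2/4t$. So its type is in $\Sigma$. For $m=2$, a reducible fibre gives a vector with $\sQ(v)=1$. For $m=1$, a marked fibre with more than two components gives a root in $\sU^\perp$ that meets the corresponding marked root with intersection number $\pm1$. Its projection $v$ has $\sQ(v)\in\{1/2,3/4\}$. This proves the claim.

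Take a general disc through such a point $Z$. For $m=1$, the divisor of $F$ consists of smooth families of curves, so $M$ is $C^\infty$ by Lemma \ref{lm:node}(a). For $m\geq2$, choose $\sigma_0\in H^0(2L)$ with smooth divisor, and write
\begin{equation}
F=F_1^e\prod_jF_2(\mathsf p_j),\qquad F_1=\frac{\det(\sigma_i(\mathsf p_j))^2}{\prod_j\sigma_0(\mathsf p_j)},\qquad F_2=\frac{\sigma_0^e}{\sigma_R^2}.\label{eq:split}
\end{equation}
We integrate $\log|F_1|$ over $S^{[m]}$, where $\Omega$ is still holomorphic. The divisor of $F_1$ lies on the image of $\mathcal C$, the exceptional divisor, and the locus of subschemes meeting $\sigma_0=0$. The last two are locally trivial over the disc, and $\mathcal C$ is smooth over it by Lemma \ref{lm:Hilb}.

We integrate $\log|F_2|$ over $S$. After a base change, each component of $R$ is the image of a family of stable maps of genus 0. The central domain is $\mathbb P^1$, because its image cycle is integral. So Lemma \ref{lm:node}(a) applies to both factors. Hence $\beta_i(\omega,\bar\omega)=0$ except along divisors $v^\perp$ with type in $\Sigma$.

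\emph{Step 3: the shape of the coefficients.} The polynomial $\beta(Z^{\otimes m},\bar Z^{\otimes m})$ attached to a component of $v^\perp\cap\mathcal D$ is the same at all of its points. It is invariant under the stabilizer of that component in $\varGamma_\sT$, hence under $SO(v^\perp)$ by Zariski density. By invariant theory, it is a polynomial in $(v,Z)$, $(v,\bar Z)$ and $(Z,\bar Z)$. Its bidegree is $(m,m)$, so the coefficient of $\log|(v,Z)|^2$ in $M$ is $\tilde p(\rho_v)$, where $\tilde p\in\QQ[\rho]$ has degree at most $m$. The continuity of $M$ gives $\tilde p(0)=0$.

For primitive $v\in\sT^\vee$, Eichler's criterion \cite[Proposition 3.3]{GHS} shows that $\tilde p$ depends only on the type. Define $p_{\nu,\mu}$ by descending induction on $\nu$, through
\[
\tilde p_{\nu,\mu}(\rho)=2\sum_{n\geq1}p_{n^2\nu,n\mu}(n^2\rho).
\]
If $(n^2\nu,n\mu)\in\Sigma$, then $(\nu,\mu)\in\Sigma$. So these polynomials are supported on $\Sigma$, and Eq.~\ref{eq:K3local} holds.

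\emph{Step 4: the top coefficient.} We need one divisor with $\deg\tilde p=m$. For $m=1$, take $v$ in the dual of the first $E_7$, with $\sQ(v)=3/4$. At a general point of $v^\perp$, one of the four rational curves in the divisor of $F$ breaks into two, which meet transversally at one point. Lemma \ref{lm:node} gives $\tilde p\neq0$, which suffices.

For $m\geq2$, we use a divisor $v^\perp$ at whose very general point $|L|$ has exactly one non-integral member $C_1+C_2$, with $C_1,C_2$ smooth rational curves meeting transversally at $m$ points. Here $v$ is the projection of $C_1$. For $m=2$, this is a fibre of type $I_2$.

For $m\geq3$, we start from the example of Mori and Mukai \cite{MM}. On the Kummer surface of $E\times E'$, let $C_1$ and $C_2$ be the images of $E\times0$ and of the graph of an isogeny of degree $2m+1$. They meet transversally at $m$ points. They span a primitive lattice, as one sees by intersecting with the exceptional curves. Put $L=C_1+C_2$, and deform so that this lattice becomes the Picard group. The class $aC_1+bC_2$ has degree $t(a+b)$ and square $-2(a+b)^2+(2m+4)ab$. So $C_1$ and $C_2$ are the only irreducible curves of degree less than $2t$, as required.

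Take a general transverse disc, and use Eq.~\ref{eq:split}. By Lemma \ref{lm:Hilb}, $F_1$ contributes a $C^\infty$ function away from the single point $\zeta=C_1\cap C_2$ of $S^{[m]}$. The restriction $H^0(L)\to H^0(C_1,\mathcal O(m-2))$ is onto, so any $m-1$ points of $\zeta$ impose independent conditions on $|L|$. Let $\sigma_1$ be the equation of $C_1+C_2$, written as $x_iy_i$ near the $i$-th point of $\zeta$. Expanding the determinant along its first row gives
\[
\det(\sigma_i(\mathsf p_j))=\sum_{i=1}^mc_ix_iy_i+(\text{terms of order}\geq3),\qquad c_i\neq0.
\]
By the Morse lemma, we are in the situation of Lemma \ref{lm:node}(b), with $n=m$. The matrix has corank one at $\zeta$, so the zero locus of the determinant is locally isomorphic to $\mathcal C$. This is smooth for $s\neq0$, whence $\varepsilon\not\equiv0$. Thus $F_1$ contributes a coefficient of $\log|s|^2$ that is non-zero and $O(|s|^{2m})$.

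A component of $R$ contributes a $C^\infty$ function unless it tends to $C_1+C_2$. In that case, the limiting stable map glues $C_1$ to $C_2$ at one point, and Lemma \ref{lm:node}(b) applies there with $n=1$. The vanishing cycle cuts the nearby rational curve into two halves. One half, closed up by the small disc, is homologous to $C_1$. The 2-form vanishes on that half, so $2\pi i\Pi=\pm(v,Z)$. Thus $F_2$ contributes $C\rho_v\log|s|^2$ for some constant $C$.

Since $\rho_v\asymp|s|^2$, the polynomial $\tilde p(\rho)-C\rho$ is non-zero and vanishes to order at least $m$. So $\deg\tilde p=m$.
\end{proof}

\subsection{Restriction to products of elliptic curves}\label{subsec:restrict}
Let $\iota:(V,c\det)\to\sT\otimes\QQ$ be an isometric embedding. It induces a map $\HH^2\to\mathcal D$. For $v\in\sT^\vee$, let $x_v\in V$ be its projection, and put $n_v=c\det x_v$. For $n\in\QQ_{>0}$, define rational numbers $b_k$ by
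\begin{equation}
p_{\nu,\mu}\big(n(\xi-1)\big)=\sum_{k=0}^mb_k(\nu,\mu;n)\,n^kP_k(\xi).
\end{equation}
The top coefficients $b(\nu,\mu):=b_m(\nu,\mu;n)$ are independent of $n$. By Theorem \ref{thm:K3}, they are supported on $\Sigma$ and are not all zero. For $1\leq k\leq m$, put
\begin{equation}
A_k^\iota=\sum_{v\in\sT^\vee,\ n_v>0}b_k(\sQ(v),v;n_v)\,n_v^k\,[x_v]\in\mathscr A.\label{eq:Aiota}
\end{equation}

\begin{proposition}[Restricted Entropies]\label{prop:restrict}
There are $\mathscr U\in\mathscr E_m$ and $A_0\in\mathscr A$ such that, near each point of $\HH^2$,
\begin{equation}
\mathscr U=\sum_{k=0}^m\sum_\gamma A_k(\gamma)P_k(\xi_\gamma)\log|z-\gamma w|^2+\R H.\label{eq:Ulocal}
\end{equation}
Here $A_k=A_k^\iota$ for $k\geq1$, the inner sum runs over the Hecke curves through the point, and $H$ has depth $m$.
\end{proposition}
\begin{proof}
For suitable $N'$, the embedding induces a morphism $\iota:Y(N')^2\to\mathcal M$. Choose $(z,w)$ with algebraically independent $j$-invariants, and let $S$ be a surface in a chart with this period. Ma's theorem \cite[Theorem 1.1]{Ma} says that a K3 surface has a dominant rational map to a Kummer surface as soon as their rational transcendental Hodge structures are isometric up to a positive scale. So $S$ dominates the Kummer surface of $E_z\times E_w$.

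Dominant rational maps between these surfaces preserve the normalized volume forms. Take the norm of $F$ down to the $m$-th power of the Kummer surface, pull it back to $E_z^m\times E_w^m$, and take the norm down to the coordinates $X_i,X_i'$. The entropy of the resulting function is a positive integer multiple of $M$.

Spread these data out over a $\Qb$-variety that maps to the chart and dominates $Y(N')^2$. The rational maps identify the two variations of Hodge structure, so the period of $S$ remains $\iota(z,w)$ throughout. Cut the variety down until it is generically finite over $Y(N')^2$, and take the norm. This gives a rational section $\mathsf s$ of a power of $\iota^*\mathcal N$, with $\log\|\mathsf s\|\in\mathscr E_m$. Its divisor lies where this entropy is unbounded, so it is defined over $\Qb$.

By Bergeron--Li--Millson--Moeglin \cite{BLMM} and the vanishing of $H^1(\mathcal M,\QQ)$, the group $\operatorname{Pic}(\mathcal M)\otimes\QQ$ is spanned by the images of the divisors $v^\perp$. If $x_v\neq0$, then $v^\perp$ meets $\HH^2$ in a Hecke curve when $n_v>0$, and misses it otherwise. If $x_v=0$, then $v^\perp$ contains $\HH^2$ and contributes its normal bundle. This is the inverse of the Hodge bundle, a power of which is trivialized by $\eta^{24}(z)\eta^{24}(w)$.

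So, after raising $\mathsf s$ to a power and multiplying it by an element of $\mathscr K$, we may assume that its divisor consists of Hecke curves. If $\mathsf s$ is then a section of $\iota^*\mathcal N^\kappa$, put $\mathscr U=\kappa^{-1}\log\|\mathsf s\|$. Restricting Eq.~\ref{eq:K3local} gives Eq.~\ref{eq:Ulocal}. Indeed, the terms with $x_v=0$ vanish on $\HH^2$ by continuity, and $h(\bar Z^{\otimes m})/(yy')^m$ has depth $m$.
\end{proof}

\section{Entropy formulae and their sharpness}\label{sec:Green}
\setcounter{equation}{0}\setcounter{theorem}{0}
In \S\ref{subsec:separate}, we decompose the restricted entropies into Green's functions. In \S\S\ref{subsec:functionals}--\ref{subsec:converse}, we show that their top terms suffice to prove Theorem \ref{thm:main}. Theorems \ref{thm:sharp} and \ref{thm:level4} are proved in \S\ref{subsec:sharp}.

\subsection{Separation of weights}\label{subsec:separate}
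\begin{lemma}[Limit Behavior at the Cusps]\label{lm:cusp}
Let $F\neq0$ have coefficients in $\mathscr K$.

\emph{(a)} For fixed general $w$, we have $\mathscr H(F)=e\log|q|+O(1)$ as $z$ tends to a cusp with local parameter $q$. The number $e$ is rational and independent of $w$.

\emph{(b)} For every large prime $p$, we have $\mathscr H(F)(iy,ipy)=C_1y+C_0+o(1)$ as $y\to\infty$, where $C_0\in\QQ\log|\Qb^\times|$.
\end{lemma}
\begin{proof}
We may assume that $F$ is a polynomial, that the cusp is $i\infty$, and that $q=e^{2\pi iz}$. Put
\[
\mathsf x(\zeta)=\sum_{n\in\ZZ}\frac{q^n\zeta}{(1-q^n\zeta)^2},\qquad\theta(\zeta)=(1-\zeta)\prod_{n\geq1}\frac{(1-q^n\zeta)(1-q^n/\zeta)}{(1-q^n)^2}.
\]
The coordinate $X$ is an affine function of $\mathsf x$, whose coefficients are convergent series in $q$ over $\QQ$. So we may rewrite $F$ in terms of $\mathsf x$. The expectation $\EE_z$ is the average, over $0<s<1/2$, of the means over the circles $|\zeta|=|q|^s$.

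Write $a\in\CC$ as $\mathsf x(\zeta')$, with $|q|^{1/2}\leq|\zeta'|\leq1$. We have
\[
\mathsf x(\zeta)-a=-\zeta'\,\frac{\theta(\zeta\zeta')\theta(\zeta/\zeta')}{\theta(\zeta)^2\theta(\zeta')^2}.
\]
By Jensen's formula, the mean of $\log|\mathsf x(\zeta)-a|$ over such a circle is
\[
\log\max(|q|^s,|\zeta'|)-2\log|\theta(\zeta')|=\log\max(|q|^s,|a|)+O(1).
\]
The error is uniform, and for fixed $s$ it is $o(1)$ uniformly in $a$. Both claims follow from $\theta(\zeta')=(1-\zeta')(1+O(|q|^{1/2}))$ and $a=\zeta'(1-\zeta')^{-2}+O(|q|^{1/2})$.

Factoring $F$ in one variable at a time, we may therefore let $\mathsf x$ itself run over the circle of radius $|q|^s$, with an error of the same kind. In (a), we may also replace $\EE_w$ by the mean over the unit circle, with a bounded error.

The mean of $\log|F|$ over a torus differs by $O(1)$ from the logarithm of its largest monomial. The difference is $o(1)$ when one monomial dominates, which happens for almost all values of the exponents $s$. Each monomial dominates on a rational polytope. In (b), the leading coefficients of the $q$-expansions are algebraic. Integrating over the exponents, with dominated convergence, proves both statements.
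\end{proof}

Write $R_z^n=y^{1-n}\partial_z^ny^{n-1}$ for the iterated Maass raising operator on functions of weight 0, and $\bar R_w^n$ for its conjugate in $w$. The next lemma is classical; compare \cite{BF,Mellit}.

\begin{lemma}[Petersson Kernel]\label{lm:kernel}
For $k\geq1$, the function $R_z^{k+1}\bar R_w^{k+1}G_{k+1}[A]$ is a finite sum $\sum f_i(z)\overline{g_i(w)}$ with $f_i,g_i\in\mathscr S_{2k+2}$. It vanishes if and only if $A$ annihilates $\mathscr S_{2k+2}$.
\end{lemma}
\begin{proof}
By the eigenvalue equation, $R_z^{k+1}\bar R_w^{k+1}Q_k(\xi_1)$ is holomorphic in $z$ and $\bar w$. By covariance, it is a constant times $(z-\bar w)^{-2k-2}$. The constant is non-zero, as one sees from the term $\frac12P_k(\xi_1)\log(z-\bar w)$ of $Q_k(\xi_1)$. Now sum over $\gamma$ and apply Petersson's reproducing formula.
\end{proof}

\begin{proposition}[Decomposition into Green's Functions]\label{prop:separate}
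Suppose that $\mathscr U\in\mathscr E_m$ satisfies Eq.~\ref{eq:Ulocal} for some $A_0,\dots,A_m\in\mathscr A$. Then
\begin{equation}
\mathscr U=\sum_{k=1}^mG_{k+1}[A_k]+\frac1\kappa\log|f|+C,\qquad f\in\mathscr K^\times.\label{eq:decomp}
\end{equation}
For $k\geq1$, the function $G_{k+1}[A_k]$ is locally the real part of a function of depth $k$ with eigenvalue $k(k+1)$ in both variables, and $A_k$ annihilates $\mathscr S_{2k+2}$.
\end{proposition}
\begin{proof}
Away from the Hecke curves, $\mathscr U$ is locally the real part of a function of depth $m$. For holomorphic $h$, we have
\begin{equation}
\Delta(hy^{-k})=k(k+1)hy^{-k}-2ikh'y^{1-k}.\label{eq:triangular}
\end{equation}
So $\prod_{k=0}^m(\Delta-k(k+1))$ annihilates $\mathscr U$ in either variable. Let $\pi_k$ and $\pi_k'$ be the polynomials in $\Delta_z$ and $\Delta_w$ that project onto the eigenvalue $k(k+1)$. Put $\mathscr U'=\mathscr U-\sum_{k\geq1}G_{k+1}[A_k]$.

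For $k\geq1$, the function $\pi_k\mathscr U'$ extends smoothly across the Hecke curves. For general $w$, it is $O(y)$ at the cusps, by Lemma \ref{lm:cusp}(a) and interior elliptic estimates. Its Fourier expansion then shows that it decays there, so it vanishes by the maximum principle. The same holds for $\pi_k'\mathscr U'$.

Thus $G_{k+1}[A_k]=\pi_k\pi_k'\mathscr U$, which by Eq.~\ref{eq:triangular} is the real part of an eigenfunction of depth $k$. Such a real part is killed by $R_z^{k+1}\bar R_w^{k+1}$, so Lemma \ref{lm:kernel} applies. Likewise, $\mathscr U'=\pi_0\pi_0'\mathscr U$ is pluriharmonic.

Regard $\mathscr U'$ as a function on $X(N')^2$, with $N'\geq3$. For general $w$, the form $\partial_z\mathscr U'\,dz$ is a differential of the third kind on $X(N')$. Its residue divisor is $\mathsf C(w)+\mathsf C_1$, where $\mathsf C$ is the correspondence defined by $A_0$, and $\mathsf C_1$ is a fixed cuspidal $\QQ$-divisor by Lemma \ref{lm:cusp}(a). Its periods are purely imaginary and holomorphic in $w$, hence locally constant. By Riemann's reciprocity law, the class of $\mathsf C(w)+\mathsf C_1$ in the Jacobian is constant. Letting $w$ tend to a cusp, we see from the Manin--Drinfeld theorem that this class is torsion.

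The same argument in the other variable gives a cuspidal divisor $\mathsf C_2$. By the seesaw principle, a multiple of $\mathsf C+\mathsf C_1\times X(N')+X(N')\times\mathsf C_2$ is the divisor of some $f\in\mathscr K$. For suitable $\kappa$, the difference $\mathscr U'-\kappa^{-1}\log|f|$ is bounded and harmonic in each variable, so it is constant.
\end{proof}

\subsection{Modular functionals and the leading term}\label{subsec:functionals}
From now on, $q=e^{2\pi i\tau}$. Let $\varphi$ range over the finite linear combinations of characteristic functions of lattice cosets in $V$. The Weil representation of $(V,\det)$ is a right action $\varphi\mapsto\varphi|h$ of $SL_2(\QQ)$, normalized to match the slash action on theta series. For $k\geq1$ and a $\QQ$-linear map $\ell:\mathscr A\to\CC$, extended $\CC$-linearly, put
\begin{equation}
Z_k(n,\varphi)=n^k\sum_{\det x=n}\varphi(x)[x],\qquad g_{\ell,\varphi}=\sum_{n>0}\ell\big(Z_k(n,\varphi)\big)q^n.
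\end{equation}
A unipotent matrix $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ multiplies $\varphi$ by $e^{2\pi ib\det}$, and $\operatorname{diag}(a,a^{-1})$ sends $\varphi(x)$ to $a^2\varphi(x/a)$. So the identity
\begin{equation}
g_{\ell,\varphi}|_{2k+2}h=g_{\ell,\varphi|h}\label{eq:equiv}
\end{equation}
holds formally for all upper triangular $h\in SL_2(\QQ)$.

\begin{definition}[Modular Functional]
We call $\ell$ \emph{modular of weight} $2k+2$ if every $g_{\ell,\varphi}$ lies in $\mathscr S_{2k+2}$ and Eq.~\ref{eq:equiv} holds for all $h\in SL_2(\ZZ)$, hence for all $h\in SL_2(\QQ)$. We write $\mathscr R_k\subset\mathscr A$ for the common kernel of these functionals.
\end{definition}

The next lemma is a form of Shimizu's theta correspondence \cite{Shimizu}.

\begin{lemma}[Petersson Functionals]\label{lm:Petersson}
For $f,f'\in\mathscr S_{2k+2}$, the Petersson product $\ell(A)=\langle f|A,f'\rangle$ is a modular functional. Every element of $\mathscr S_{2k+2}$ equals $g_{\ell,\varphi}$ for some such $\ell$ and some $\varphi$.
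\end{lemma}
\begin{proof}
The theta series
\[
\I\tau\sum_{x\in V}\varphi(x)\,[x;z,\bar w]^{2k+2}\,e^{2\pi i\tau\det x-2\pi\rho_x\I\tau}
\]
transforms in $\tau$ as in Eq.~\ref{eq:equiv} \cite[Theorem 4.1]{Bo98}. Integrate it against $f(z)\overline{f'(w)}$, and unfold in $z$.

If $\det x=n>0$, then $\rho_x$ is radial about $z=xw$. The mean value property of $[x;z,\bar w]^{2k+2}f(z)$ gives the term $(2iy')^{2k+2}n^k(f|x)(w)q^n$. If $\det x<0$, the centre is $x\bar w$, where this holomorphic function vanishes. The terms with $\det x=0$ vanish because $f$ is cuspidal. So the integral is a fixed non-zero multiple of $g_{\ell,\varphi}$, and $\ell$ is modular.

If $f$ is a form on $\varGamma_1(N')$, let $f'$ represent the first Fourier coefficient. Let $\varphi$ be the characteristic function of the integer matrices with $(x_1,x_3)\equiv(1,0)\pmod{N'}$. Then $g_{\ell,\varphi}$ is a non-zero multiple of $\sum a_1(T_nf)q^n=f$. Replacing $\varphi(x)$ by $\varphi(x\gamma)$ and $f'$ by $f'|\gamma^{-1}$ gives a multiple of $f(\tau/\det\gamma)$. Every congruence cusp form arises in this way.
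\end{proof}

Let $\Lambda\subset V$ be a lattice that is even for $c\det$, and put $D=D_\Lambda(-1)\oplus D_\sT$. Suppose that $K$ is a positive definite even lattice of rank $r$, with an isomorphism $D_K\cong D$. Gluing $\Lambda\oplus K$ along $D_\Lambda$ gives a lattice with the signature and discriminant form of $\sT$. It is isomorphic to $\sT$, compatibly with discriminant forms \cite[Theorem 1.14.2]{Nikulin}. We obtain an embedding $\iota$, and we write $\Theta^\iota=(\Theta^\iota_{\alpha,\mu})$, with $\alpha\in D_\Lambda$ and $\mu\in D_\sT$, for the theta series of $K$.

\begin{lemma}[Supply of Embeddings]\label{lm:basis}
For fixed $c$ and $\Lambda$, the differences $\Theta^\iota-\Theta^{\iota'}$ span the cusp forms of weight $r/2$ and type $D$.
\end{lemma}
\begin{proof}
All the $\Theta^\iota$ have the same constant term, so it suffices to show that their span contains the cusp forms. We use M\"uller's solution of the basis problem \cite{Muller}, in the following form. Let $r>6$ be even, and let $D$ have signature $r$ modulo 8 and all $p$-ranks less than $r-2$. Then the theta series of the positive definite even lattices $K$ of rank $r$, with all isomorphisms $D_K\cong D$, span a space containing the cusp forms of weight $r/2$ and type $D$. This settles the cases $r=14$ and $r=16$.

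For $r=17$, let $\theta_0,\theta_1$ be the theta series of the lattice $\langle2\rangle$. They have no common zero, even at the cusps, and the sheaf of cusp forms of weight $15/2$ has no $H^1$. By the Koszul sequence, a cusp form of weight $17/2$ and type $D$ can be written as $\theta_0f_0+\theta_1f_1$, with $f_0,f_1$ cuspidal of weight 8. After averaging, $(f_0,f_1)$ has type $D\oplus D_{\langle2\rangle}(-1)$. Apply M\"uller's theorem to it, and glue each of the resulting lattices of rank 16 to $\langle2\rangle$.
\end{proof}

Write $g[n]$ for the coefficient of $q^n$ in a series $g$. For a family of series $\Theta=(\Theta_\mu)_{\mu\in D_\sT}$, put
\[
\mathscr B_k(g\otimes\Theta)=\sum_{\nu,\mu}\sum_{n>0}b_k(\nu,\mu;n)\,g[n]\,\Theta_\mu[\nu-n].
\]
We identify a coset $\alpha\in D_\Lambda$ with its characteristic function. For any functional $\ell$, Eq.~\ref{eq:Aiota} then reads
\begin{equation}
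\ell(A_k^\iota)=c^k\,\mathscr B_k\Big(\sum_{\alpha\in D_\Lambda}g_{\ell,\alpha}(c\tau)\otimes\Theta^\iota_\alpha\Big).\label{eq:ellA}
\end{equation}
Let $\vartheta(\tau,u)$ be the odd Jacobi theta function.

\begin{proposition}[The Leading Term]\label{prop:leading}
\emph{(a)} If $\iota$ and $\iota'$ belong to the same $c$ and $\Lambda$, then $A_k^\iota-A_k^{\iota'}\in\mathscr R_k$ for $1\leq k\leq m$.

\emph{(b)} The family $(\sum_\nu b(\nu,\mu)q^{-\nu})_\mu$ is the principal part of a weakly holomorphic form $\Phi$ of weight $-2m-r/2$ and type $D_\sT(-1)$. For $m\leq2$, it is $\eta^{-24\nu_0}$ times a non-zero constant vector. For $m\geq3$, it is a non-zero multiple of the theta decomposition of the Jacobi form
\begin{equation}
\phi=\eta^{-24}\big(\vartheta/\eta^3\big)^{2t}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathscr I_k$ be the space of $Mp_2(\ZZ)$-invariants in $\mathscr S_{2k+2}\otimes\mathscr S_{r/2}\otimes\CC[D_\sT]$. We claim that $\mathscr B_k$ vanishes on it.

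By Lemma \ref{lm:Petersson}, $\mathscr I_k$ is spanned by the averages of tensors $g_{\ell,\varphi}\otimes\Theta$, with $\ell$ a Petersson functional. Take $c=1$, and take $\Lambda$ so small that $\varphi$ is a function on $D_\Lambda$. By Eq.~\ref{eq:equiv}, the average is $\sum_\alpha g_{\ell,\alpha}\otimes\Theta'_\alpha$, where the average $\Theta'$ of $\varphi\otimes\Theta$ is a cusp form of type $D$. By Propositions \ref{prop:restrict} and \ref{prop:separate}, we have $\ell(A_k^\iota)=0$ for all $\iota$. So Eq.~\ref{eq:ellA} and Lemma \ref{lm:basis} prove the claim.

(a) If $\ell$ is modular, then $\sum_\alpha g_{\ell,\alpha}(c\tau)\otimes(\Theta^\iota_\alpha-\Theta^{\iota'}_\alpha)$ lies in $\mathscr I_k$. Now use Eq.~\ref{eq:ellA} and the claim.

(b) We have $\mathscr B_m(g\otimes\Theta)=\sum b(\nu,\mu)\,(g\Theta_\mu)[\nu]$. On a curve of genus $\mathsf g$, multiplication of sections is surjective for two line bundles of degrees at least $2\mathsf g$ and $2\mathsf g+1$ \cite[Theorem 6]{Mumford}. A cusp form of level $N'$ vanishes at least twice at each cusp of $X(4N')$, so this shows that $\mathscr S_{2m+2}\otimes\mathscr S_{r/2}\to\mathscr S_{2m+2+r/2}$ is onto. Taking invariants, we see that our principal part pairs to zero with every cusp form of weight $2m+2+r/2$ and type $D_\sT$. Serre duality gives $\Phi$, which is non-zero by Theorem \ref{thm:K3}.

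For $m\leq2$, the support condition makes $\eta^{24\nu_0}\Phi$ a holomorphic form of weight 0, hence a constant. For $m\geq3$, it makes $\eta^{24}\Phi$ the theta decomposition of a weak Jacobi form of weight $-2t$ and index $t$. Such a form is a multiple of $(\vartheta/\eta^3)^{2t}$ \cite[Theorem 9.3]{EZ}.
\end{proof}

\subsection{A converse theorem and the entropy formulae}\label{subsec:converse}
\begin{proposition}[Converse Theorem]\label{prop:converse}
Suppose that $\ell$ vanishes on all the differences $A_m^\iota-A_m^{\iota'}$ of Proposition \ref{prop:leading}(a), for all $c$ and $\Lambda$. Then $\ell$ is modular of weight $2m+2$. Consequently, these differences span $\mathscr R_m$ over $\QQ$.
\end{proposition}
\begin{proof}
\emph{Step 1: approximation by cusp forms.} Fix $c$ and $\Lambda$, and consider the formal series $g=(g_{\ell,\alpha}(c\tau))_\alpha$. By Eq.~\ref{eq:ellA} and Lemma \ref{lm:basis}, the principal part of $g\otimes\Phi$ pairs to zero with all cusp forms of weight $r/2$ and type $D$. By Serre duality, there is a weakly holomorphic form $\Psi$ of weight $2-r/2$ with $\Psi=g\otimes\Phi+O(1)$. We claim that there is a cusp form $\tilde g$ of weight $2m+2$ and type $D_\Lambda$ such that
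\begin{equation}
\tilde g=g+O(q^{\nu_0}).\label{eq:approx}
\end{equation}
For $m\leq2$, project $\Psi$ orthogonally onto the invariant line in which $\Phi$ takes its values, and divide by $\Phi$.

For $m\geq3$, normalize $\Phi$ to correspond to $\phi$. Then $\Psi$ corresponds to a vector $\psi$ of Jacobi forms of weight $-6$ and index $t$. Consider
\[
W=\vartheta\,\partial_u\psi-2t\,\psi\,\partial_u\vartheta=\vartheta^{2t+1}\partial_u\big(\psi/\vartheta^{2t}\big).
\]
This is a vector of Jacobi forms of weight $-9/2$ and index $t+1/2$. Its expansion does not change if $\psi$ is replaced by $\psi-g\phi$. All the terms of $\psi-g\phi$ and of $\vartheta$ satisfy the discriminant condition for holomorphic Jacobi forms, hence so do those of $W$. As the weight is negative, $W=0$.

Thus $\psi=\tilde g(\tau)\phi$, where $\tilde g$ is holomorphic on $\HH$ and has weight $2m+2$. The component $\mu=t$ of $\Phi$ has a pole of exact order $1+t/4=\nu_0$, which gives Eq.~\ref{eq:approx}.

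\emph{Step 2: comparison of scales.} Fix $\varphi$. For each $c$, choose $\Lambda$ so that $\varphi$ is a function on $D_\Lambda$. Put $\varGamma_c=\left(\begin{smallmatrix}c&0\\0&1\end{smallmatrix}\right)SL_2(\ZZ)\left(\begin{smallmatrix}c&0\\0&1\end{smallmatrix}\right)^{-1}$. Rescaling $\tau$ in Eq.~\ref{eq:approx}, we obtain $\tilde g_c\in\mathscr S_{2m+2}$ with
\begin{equation}
\tilde g_c|h=g_{\ell,\varphi|h}+O(q^{\nu_0/c}),\qquad h\in\varGamma_c.\label{eq:approxc}
\end{equation}
Put $f=\tilde g_1-\tilde g_{1/2}$, and let $h\in SL_2(\ZZ)$. If $h\in\varGamma_0(2)$, then $h$ lies in both groups, and $f|h=O(q^{\nu_0})$. Otherwise, twice the first column of $h$ is the first column of some $h'\in\varGamma_{1/2}$, so $h=h'\left(\begin{smallmatrix}1/2&*\\0&2\end{smallmatrix}\right)$. Then Eq.~\ref{eq:approxc} and the formal case of Eq.~\ref{eq:equiv} give $f|h=O(q^{\nu_0/2})$.

The average order of $f|h$ at infinity is therefore at least
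\[
\frac13\nu_0+\frac23\cdot\frac{\nu_0}2=\frac{m+2}6>\frac{2m+2}{12}.
\]
By the valence formula, $f=0$. After rescaling, the same argument gives $\tilde g_c=\tilde g_{c/2}$ for every $c$. Letting $c\to0$ through powers of 2 in Eq.~\ref{eq:approxc}, we find that $g_{\ell,\varphi}=\tilde g_1$ is a cusp form.

For $h\in SL_2(\ZZ)$, apply Eq.~\ref{eq:approxc} with $c=1$ to both $\varphi$ and $\varphi|h$. It shows that every $SL_2(\ZZ)$-translate of $g_{\ell,\varphi}|h-g_{\ell,\varphi|h}$ is $O(q^{\nu_0})$. This difference also vanishes by the valence formula, so $\ell$ is modular. The last assertion follows by linear algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) We show by induction on $m$ that $G_{m+1}[A]\in\mathscr E_m$ for every $A\in\mathscr R_m$. By Proposition \ref{prop:converse}, $A$ is a rational combination of differences $A_m^\iota-A_m^{\iota'}$. Let $A_k$ be the same combination of the $A_k^\iota-A_k^{\iota'}$. By Propositions \ref{prop:restrict} and \ref{prop:separate},
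\[
G_{m+1}[A]+\sum_{k=1}^{m-1}G_{k+1}[A_k]\in\mathscr E_m.
\]
By Proposition \ref{prop:leading}(a), we have $A_k\in\mathscr R_k$. So the lower terms lie in $\mathscr E_{m-1}$ by induction; for $m=1$ there are none.

Let $\varphi_N$ be the characteristic function of $\mathscr M_N$. Then $G^N_{m+1,\bl}=G_{m+1}[A_{\bl}]$, where $A_{\bl}=\frac12\sum\lambda_nZ_m(n,\varphi_N)$. The set $\mathscr M_N$ is a union of isotropic cosets of the lattice $\{x_1\equiv x_3\equiv0\bmod N\}\cong\sU(N)^2$, and it is stable under the units modulo $N$. Hence $\varphi_N$ is fixed by $\varGamma_0(N)$. For modular $\ell$, we therefore have $g_{\ell,\varphi_N}\in\mathscr S_{2m+2}(\varGamma_0(N))$, and
\[
2\ell(A_{\bl})=\sum\lambda_n\,g_{\ell,\varphi_N}[n]=\Big(\sum\lambda_nT_n\,g_{\ell,\varphi_N}\Big)[1]=0.
\]
So $A_{\bl}\in\mathscr R_m$, and $G^N_{m+1,\bl}=\kappa^{-1}\mathscr H(F)+C$. Replacing $F$ by the product of its translates under $\varGamma_0(N)^2$ puts its coefficients in the stated field.

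It remains to absorb $C$. For a large prime $p$, we have $G^N_{m+1,\bl}(iy,ipy)=C'y+o(1)$. Indeed, the terms with $x_3\neq0$ contribute $o(1)$. The others form finitely many sums over integer translations, to which Poisson summation applies. Comparing with Lemma \ref{lm:cusp}(b) gives $C\in\QQ\log|\Qb^\times|$. So we may remove $C$ by multiplying $F$ by an algebraic number.

(b) By Proposition \ref{prop:separate}, we have locally $G^N_{m+1,\bl}=\R H$, where $H$ has depth $m$ and eigenvalue $m(m+1)$ in both variables. Write $(yy')^mH=\sum_{a,b\leq m}h_{ab}\bar z^a\bar w^b$ with $h_{ab}$ holomorphic. By Lemma \ref{lm:factor} on $E_z^m\times E_w^m$, the real part of this sum is a constant multiple of $\langle\ba,\bar\ba\rangle$. Polarizing, we see that each $h_{ab}$ is a logarithmic period plus a polynomial of bidegree at most $(m,m)$ in $(z,w)$. Such polynomials are periods of $\Omega$, so $h_{ab}$ is itself a logarithmic period.

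By Eq.~\ref{eq:triangular}, $H$ is determined by its coefficient of $(yy')^{-m}$, which is $\sum h_{ab}z^aw^b$. The operator
\[
y^m\Big(\frac\partial{\partial y}\frac1y\Big)^m=\Big(\frac\partial{\partial y}-\frac my\Big)\cdots\Big(\frac\partial{\partial y}-\frac1y\Big)
\]
sends a holomorphic function $h$ to an eigenfunction with eigenvalue $m(m+1)$ and top term $(-1)^m(2m-1)!!\,hy^{-m}$. Dividing the $h_{ab}$ by $[(2m-1)!!]^2$ gives Eq.~\ref{eq:cycle}.
\end{proof}

\subsection{Sharpness, and the formula at level 4}\label{subsec:sharp}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $G=G_{m+1}[A_{\bl}]$. We have $A_{\bl}\neq0$, as one sees at $\operatorname{diag}(1,l)$ for the largest $l$ with $\lambda_l\neq0$. By Lemma \ref{lm:factor} on $E_z^n\times E_w^n$, with $\mathfrak S$ trivial,
\begin{equation}
(yy')^nG=C\langle\ba,\bar\ba\rangle.\label{eq:sharp}
\end{equation}
Polarize this identity. Continue the holomorphic variables around a Hecke curve with $A_{\bl}(\gamma)\neq0$, keeping the conjugate variables fixed. On the right, the change is a finite sum of products of a function of $(z,w)$ and a function of $(\bar z,\bar w)$. On the left, it is a non-zero multiple of $(yy')^nP_m(\xi_\gamma)$. If $n<m$, this rational function has a pole along $z=\bar z$, so it is not such a sum. Hence $n\geq m$.

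The class $\omega$ is a polynomial of bidegree $(n,n)$ in $(z,w)$. So $\ba_1=\partial_z^{n+1}\ba$ and $\ba_2=\partial_w^{n+1}\ba$ take values in $\mathcal V_0$. By Eq.~\ref{eq:sharp} and Lemma \ref{lm:kernel},
\begin{equation}
C\langle\ba_1,\bar\ba_2\rangle=\sum_i\big(y^nR^{n-m}f_i(z)\big)\,\overline{\big(y'^nR^{n-m}g_i(w)\big)},\label{eq:obstruction}
\end{equation}
where $R^{n-m}$ now raises the weight from $2m+2$ to $2n+2$. Suppose that $\bl$ is not a relation. Raising is injective on holomorphic forms of positive weight, so the right-hand side is non-zero.

By Bol's lemma, $\ba_1$ has weight $n+2$ in $z$ and weight $-n$ in $w$. With this slash action, the functions $\langle\ba_1,e\rangle$, for flat $e\in\mathcal V_0\otimes\CC$, form a quotient of the monodromy representation $\mathcal G\otimes\CC$. They include the functions obtained from Eq.~\ref{eq:obstruction} by polarizing and freezing $\bar z,\bar w$.

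In each summand of Eq.~\ref{eq:obstruction}, the first factor is a polynomial of degree at most $n$ in $\bar z$, with weight $-n$ in that variable. The second is a polynomial of degree at most $n$ in $w$. So the frozen functions span a non-zero sum of copies of $\Sym^n\boxtimes\Sym^n$. This representation is therefore a subquotient of $H^{2n-1}(\widetilde D)$, over a Zariski open set where $\widetilde D$ forms a smooth family.

Restrict to the curve $w=pz$, for a large prime $p$. At the cusp, the monodromy on $\Sym^n\otimes\Sym^n$ has a Jordan block of size $2n+1$. By the monodromy theorem, the blocks on $H^{2n-1}$ of a smooth projective family have size at most $2n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level4}]
Replacing $(2z,2w)$ by $(z,w)$, we work with $\varGamma(2)$ and its Green's function $G_2$. Put $\mathscr U=\EE\log|X-X'|$. It is continuous, and it lies in $\mathscr E_1$, since the Legendre and Weierstrass coordinates differ by an affine map over $\mathscr K$.

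Apply Lemma \ref{lm:local} to the product of the two Legendre curves, with $\mathfrak S=\{\pm1\}$ acting diagonally. Modulo $\mathfrak S$, the poles of $X-X'$ are rational curves. So is its zero locus, which is given by $(Y/Y')^2=(X-\alpha)/(X-\alpha')$. For $\alpha\neq\alpha'$, the divisor is locally trivial in the family, so $\mathscr U$ is smooth there.

Along $z=w$, the coefficient of $\log|z-w|^2$ is invariant under the diagonal action of $\varGamma(2)$. As in Step 3 of \S\ref{subsec:K3proof}, it equals $e(\xi_1-1)$ for some $e\in\QQ$. Proposition \ref{prop:separate} and the symmetry of $\mathscr U$ now give
\[
\mathscr U=e\big(G_2-\log|\alpha-\alpha'|^2\big)+e_0\log|\alpha\alpha'|+e_1\log|(1-\alpha)(1-\alpha')|+C.
\]
As $\alpha\to0$ or $1$, the law of $X$ concentrates at $0$ or $1$, and $\mathscr U$ stays bounded. So $e_0=e_1=0$. As $\alpha\to0$, we have $G_2\to0$ and $\mathscr U\to\EE\log|X'|=\frac12\log|\alpha'|$, by the symmetry $X'\mapsto\alpha'/X'$. Hence $e=-1/4$ and $C=0$, which is Eq.~\ref{eq:level4}.
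\end{proof}

The laws of $X$ and $X'$ are the canonical measures of two Latt\`es maps, whose mutual energy was estimated by DeMarco, Krieger and Ye \cite{DKY}. For $\alpha=\alpha'$, the factorization of $\wp(u)-\wp(u')$ into sigma functions gives $\EE\log|X-X'|=\frac16\log|16\alpha^2(1-\alpha)^2|$. So Eq.~\ref{eq:level4} evaluates that energy exactly. In the limit $w\to z$, it also recovers Zhou's level-4 self-energy \cite[Theorem 1.1.3(a)]{ZhouII}.

\end{document}
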